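\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}(\R^d)}
\newcommand{\HR}{\mathcal{H}_R}
\newcommand{\KR}{\mathcal{K}_R}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title[Smooth Riesz sequences over sets of small density]{Smooth Gabor Riesz sequences over arbitrary sets of small density}
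\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves that, in every dimension $d$, there is a Schwartz function whose time-frequency shifts form a Riesz sequence over every uniformly discrete set of upper Beurling density less than a constant $c_d>0$. Such functions are generic. Density alone is therefore a sufficient condition for interpolation in several variables, although it is not for Gaussian windows. By duality, the same function generates a frame over every lattice of co-volume less than $c_d$. The proof rests on an entropy estimate for operators that have small numerical rank and are composed of a sparse set of time-frequency shifts.
\end{abstract}

\maketitle

\section{Introduction}

For $z=(x,\omega)\in\R^{2d}$, let $W(z)$ be the unitary operator on $L^2(\R^d)$ given by
\[
W(z)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x).
\]
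A window $g\in L^2(\R^d)$ and a set $\Lambda\subset\R^{2d}$ determine the Gabor system
\[
W(\Lambda)g=(W(\lambda)g)_{\lambda\in\Lambda}.
\]
This system is a \emph{Riesz sequence} if there are constants $0<C_-\le C_+<\infty$ such that
\begin{equation}\label{eq:riesz}
C_-\|a\|_{2}^2\le\Big\|\sum_{\lambda\in\Lambda}a_\lambda W(\lambda)g\Big\|^2\le C_+\|a\|_2^2,\qquad a\in\ell^2(\Lambda).
\end{equation}
Equivalently, $f\mapsto(\langle f,W(\lambda)g\rangle)_{\lambda\in\Lambda}$ maps $L^2(\R^d)$ boundedly onto $\ell^2(\Lambda)$, so that $\Lambda$ is a set of interpolation for the short-time Fourier transform.

The question addressed here is whether \eqref{eq:riesz} can be guaranteed, for a Schwartz window, by a bound on the upper Beurling density
\[
D^+(\Lambda)=\limsup_{R\to\infty}\ \sup_{z\in\R^{2d}}\frac{|\Lambda\cap(z+[0,R)^{2d})|}{R^{2d}}
\]
without any structural assumption on $\Lambda$.

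\subsection{Background and context}
A set is \emph{uniformly discrete} if the distances between its points are bounded away from zero. The following theorem collects the classical facts. Part (i) can be found in \cite{RS,AFK,GOR}, and part (ii) is due to Seip and Wallst\'en \cite{Seip,SW}.

\begin{theorem}\label{thm:classical}
Let $\Lambda\subset\R^{2d}$.
\begin{enumerate}[(i)]
\item If $W(\Lambda)g$ is a Riesz sequence, then $\Lambda$ is uniformly discrete and $D^+(\Lambda)\le1$. The inequality is strict if $g\in\Sch$.
\item If $d=1$, $\Lambda$ is uniformly discrete and $D^+(\Lambda)<1$, then $W(\Lambda)g$ is a Riesz sequence for $g(t)=e^{-\pi t^2}$.
\end{enumerate}
\end{theorem}

Part (ii) is proved with entire functions of one variable, and it breaks down completely for $d\ge2$. The Gaussian then fails even on some uniformly discrete sets of density zero (Example~\ref{ex:tensor}). The sufficient conditions available for this window take the geometry or the arithmetic of $\Lambda$ into account; see \cite{MT,OSV,GL,LW}.

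If the window may be chosen, then converses to part (i) are known for structured sets. B\'edos, Enstad and van Velthoven \cite{BEV} used strict comparison of projections to show that a lattice satisfying Kleppner's condition admits a smooth frame or Riesz sequence as soon as the relevant strict density inequality holds. Their theorem is valid for nilpotent Lie groups and extends a result of Jakobsen and Luef \cite{JL}. Rational lattices in $\R^{2d}$ are treated in \cite{ETV,dLT,CP}. In particular, de Dios Pont, Liehr and Taylor \cite{dLT} found that the converse fails at the critical density when $d\ge2$. In all these existence theorems the window depends on the lattice.

Beyond lattices, Liu, Ma and Zheng \cite{LMZ} obtained a converse for repetitive aperiodic Delone sets of finite local complexity. They use finitely many windows, distributed over the parts of a partition of $\Lambda$. For $d\ge2$ it appears to have been unknown whether a general uniformly discrete set of small density, or even of density zero, carries a Riesz sequence generated by a single Schwartz function.

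\subsection{Main results}
The main result answers this question, with a window that does not depend on the set.

\begin{theorem}\label{thm:main}
For every $d\in\N$ there exist a constant $c_d>0$ and a dense $G_\delta$ set $\mathcal G\subset\Sch$ with the following property. If $g\in\mathcal G$ and $\Lambda\subset\R^{2d}$ is uniformly discrete with $D^+(\Lambda)<c_d$, then $W(\Lambda)g$ is a Riesz sequence.
\end{theorem}

The threshold $c_d$ depends neither on the minimal distance in $\Lambda$ nor on the scale at which its density becomes small. Hence $\Lambda$ may contain very large and very dense clusters, or lie densely on a hypersurface. Together with Theorem~\ref{thm:classical}(i), the result determines the sets of interpolation for $g\in\mathcal G$ up to a constant factor in the density. Some loss is unavoidable: necessarily $c_d\le1/d$, even if the window is allowed to depend on $\Lambda$ (Example~\ref{ex:upper}).

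For lattices, the duality principle turns Theorem~\ref{thm:main} into a statement on frames. No arithmetic condition and no restriction on the shape of the lattice are needed.

\begin{corollary}\label{cor:frames}
If $g\in\mathcal G$, then $W(\Gamma)g$ is a frame for $L^2(\R^d)$ for every lattice $\Gamma\le\R^{2d}$ with $\vol(\R^{2d}/\Gamma)<c_d$.
\end{corollary}

For comparison, Belov and Mironov \cite{BM} showed that, for $d=1$, Gaussians are the only Schwartz windows whose frames are characterized by the critical density. By Theorem~\ref{thm:main}, a sufficient density condition for interpolation is, in contrast, a generic property.

\subsection{Methods}
An arbitrary set has no symmetry group, and the operator algebra techniques of \cite{BEV,LMZ} do not yield a single window for it. We use random windows instead. Let $\KR$ denote the class of sets $\Lambda\subset\R^{2d}$ whose points are at distance at least $R^{-1/2}$ from each other and which have at most $c_dR^{2d}$ points in each cube $z+[0,R)^{2d}$. Let $(h_\alpha)_{\alpha\in\N_0^d}$ be the Hermite functions.

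\begin{theorem}\label{thm:random}
Let $(\gamma_\alpha)$ be independent standard complex Gaussian variables, and set
\[
g_R=\sum_{|\alpha|\le R^5}\Big(\frac{2R^2-1}{2R^2+1}\Big)^{|\alpha|/2}\gamma_\alpha h_\alpha .
\]
If $R$ is large enough, depending only on $d$, then the following holds with probability at least $1-1/R$. For all $\Lambda\in\KR$, the system $W(\Lambda)g_R$ satisfies \eqref{eq:riesz} with $C_+/C_-\le\exp((\log R)^{12})$.
\end{theorem}

There are related results for Gabor systems in $\C^n$. A generic window has full spark \cite{LPW,Mal}. This statement is algebraic, concerns finitely many shifts and gives no lower bound. A random window has the restricted isometry property for up to $cn/\log^4n$ shifts \cite{KMR}. In the present setting, such a logarithmic loss would make the admissible density depend on $R$. Theorem~\ref{thm:main} requires a constant density, together with shifts that vary continuously.

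We have to show that $Tg$ is not small for any of the operators $T=\sum_\lambda a_\lambda W(\lambda)$, suitably localized in phase space. For fixed $T$, the probability that $Tg$ is small is governed by the rank of $T$. The difficulty is that this rank can be far smaller than the number of terms. Dirac combs on a lattice of density $D$ give operators of rank $1/D$, however large the region of phase space. A union bound over all $T$ therefore fails.

The way out is that there are few such operators. Suppose that $E_1,\dots,E_n$ are orthonormal in the Hilbert--Schmidt norm, with $\sum E_iE_i^*\le D$ and $\sum E_i^*E_i\le D$. If $P$ and $Q$ are projections of rank $r$, then
\begin{equation}\label{eq:idea}
\sum_i\big(\|PE_i\|_2^2+\|E_iQ\|_2^2\big)\le2Dr .
\end{equation}
Hence the span of the $E_i$ meets a tangent space to the matrices of rank $r$ in dimension at most $2Dr$. For small $D$, this is less than the number $r$ of conditions imposed by $Tg=0$.

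To turn \eqref{eq:idea} into an entropy estimate, we describe $T$ at successive dyadic precisions. A step costs $O(Dr)$ bits, plus a polylogarithmic surcharge for the singular values and points that become visible at that precision. Each singular value and each point is charged in only a few steps, so the surcharge is negligible on average. The surcharge is estimated by Maurey's empirical method, which was used for sparse vectors in \cite{RV1} and for matrices of low rank in \cite{Liu}. The general strategy of balancing entropy against small ball probabilities, according to the amount of structure, goes back to work on random matrices such as \cite{RV2}.

\subsection{Extensions}
The constant $c_d$ produced by the proof is very small, and its best value for $d\ge2$ remains open. Frames over non-lattice sets are not treated. The Schr\"odinger representation enters only through Section~\ref{sec:atoms}, where an exact Gaussian identity is used. It is natural to expect a version of Theorem~\ref{thm:main} for the square-integrable representations of nilpotent Lie groups considered in \cite{BEV}, but this is not proved here.

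\subsection{Outline}
Section~\ref{sec:prelim} recalls the required facts on the Weyl transform and two probabilistic estimates. Localized time-frequency shifts are introduced in Section~\ref{sec:atoms}. Section~\ref{sec:entropy} contains the entropy estimate. Theorem~\ref{thm:main}, Corollary~\ref{cor:frames} and Theorem~\ref{thm:random} are proved in Section~\ref{sec:existence}. Section~\ref{sec:examples} gives two examples.

\subsection*{Notation}
The letters $c,C,C_0,C_1,\dots$ denote positive constants that depend only on $d$; the values of $c$ and $C$ may change between occurrences. For an operator $T$, the operator norm is $\|T\|$ and the Hilbert--Schmidt norm is $\|T\|_2$. Its singular values are $\sigma_1(T)\ge\sigma_2(T)\ge\cdots$, and $n_T(t)$ is the number of them that exceed $t$. Diameters of sets of operators refer to $\|\cdot\|_2$.

\section{Preliminaries}\label{sec:prelim}

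\subsection{The Weyl transform}
With $[z,z']=\omega\cdot x'-\omega'\cdot x$, one has $W(z)W(z')=e^{\pi i[z,z']}W(z+z')$. Consequently,
\begin{equation}\label{eq:weyl}
W(u)W(z)W(u)=W(z+2u),\qquad W(u)W(z)W(u)^*=e^{2\pi i[u,z]}W(z).
\end{equation}
The Weyl transform $W(F)=\int F(z)W(z)\,dz$ extends to an isometry from $L^2(\R^{2d})$ onto the Hilbert--Schmidt operators.

Let $\Num$ be the number operator, so that $\Num h_\alpha=|\alpha|h_\alpha$. The norms $\|(1+\Num)^kf\|$, $k\in\N_0$, define the topology of $\Sch$. Mehler's formula states that
\begin{equation}\label{eq:mehler}
W\big(e^{-\pi s|\cdot|^2}\big)=\big(s+\tfrac12\big)^{-d}\Big(\frac{2s-1}{2s+1}\Big)^{\Num},\qquad s\ge\tfrac12 .
\end{equation}
For $s=\frac12$ this is the projection $\Pi_0$ onto $\C h_0$, and $\int W(u)\Pi_0W(u)^*\,du=I$. See \cite[Chapter~1]{Fol} for these facts.

\subsection{Upper Riesz bounds}
There is $k_0=k_0(d)$ such that
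\[
|\langle f,W(z)f\rangle|\le C\|(1+\Num)^{k_0}f\|^2(1+|z|)^{-2d-1},\qquad f\in\Sch;
\]
see \cite[Section~11.2]{Gro}. If the points of $\Lambda$ are at distance at least $\delta\in(0,1]$ from each other, then Schur's test for the Gram matrix gives
\begin{equation}\label{eq:bessel}
\Big\|\sum_{\lambda\in\Lambda}a_\lambda W(\lambda)f\Big\|\le C\delta^{-d}\|(1+\Num)^{k_0}f\|\,\|a\|_2 .
\end{equation}

\subsection{Two probabilistic estimates}
The first estimate is Sudakov's minoration \cite[Section~7.4]{Ver} for an ellipsoid. The second is the matrix Bernstein inequality \cite[Theorem~6.1.1]{Tro}.

\begin{lemma}\label{lem:sudakov}
If $u$ is a linear map between finite-dimensional Hilbert spaces, then the image of the unit ball can be covered by at most $\exp(C\|u\|_2^2/\eps^2)$ balls of radius $\eps$.
\end{lemma}

\begin{lemma}\label{lem:bernstein}
Let $Z_1,\dots,Z_n$ be independent centered random $N\times N$ matrices with $\|Z_i\|\le K$. If $\|\sum\mathbb EZ_iZ_i^*\|\le V$ and $\|\sum\mathbb EZ_i^*Z_i\|\le V$, then
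\[
\mathbb E\Big\|\sum_iZ_i\Big\|\le\sqrt{2V\log(2N)}+\tfrac13K\log(2N).
\]
\end{lemma}

\section{Localized time-frequency shifts}\label{sec:atoms}

From now on $R$ is a large parameter, and
\[
M=\exp\big((\log R)^2\big).
\]
All assertions are made for sufficiently large $R$. In particular, every fixed power of $R$ is less than $M^{1/10}$. A quantity is called \emph{negligible} if it is $O(e^{-cR})$. A fixed power of $M$ times a negligible quantity is again negligible.

\subsection{A Gaussian identity}
Set
\[
q=\Big(\frac{2R^2-1}{2R^2+1}\Big)^{1/2},\qquad \theta=\frac{2q}{1+q^2}\in\big[\tfrac23,1\big],\qquad A=q^{\Num},\qquad B=W\big(e^{-\pi R^2|\cdot|^2}\big).
\]
By \eqref{eq:mehler}, $B=(R^2+\frac12)^{-d}A^2$, and so $0\le B\le R^{-2d}$. For $x\in\R^{2d}$, define
\begin{equation}\label{eq:defE}
E(x)=(2R^2)^{d/2}\,W\big(e^{-\pi R^2|\cdot-x|^2}\big)=(2R^2)^{d/2}\,W(x/2)BW(x/2),
\end{equation}
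where the second equality follows from \eqref{eq:weyl}. Since the Weyl transform is isometric,
\begin{equation}\label{eq:gram}
\tr\big(E(x)E(y)^*\big)=e^{-\pi R^2|x-y|^2/2}.
\end{equation}
For the same reason, the first and second derivatives of $u\mapsto E(u/R)$ have Hilbert--Schmidt norm at most $C$.

\begin{lemma}\label{lem:identity}
Let $\kappa=(R^2+\frac12)^d(2R^2)^{-d/2}$. Then
\[
AW(\lambda)A=\kappa\,e^{-\pi|\lambda|^2/(4R^2)}E(\theta\lambda),\qquad\lambda\in\R^{2d}.
\]
\end{lemma}

\begin{proof}
Put $s=\frac{1+q}{2(1-q)}$. Then $A=(s+\frac12)^dW(e^{-\pi s|\cdot|^2})$, and
\[
\frac s2+\frac1{8s}=R^2,\qquad \frac s2-\frac1{8s}=\theta R^2,\qquad \frac{(s+\frac12)^2}{2s}=R^2+\frac12 .
\]
Substitute $u=\frac12(z-\lambda)+p$ and $v=\frac12(z-\lambda)-p$. The Jacobian is $1$, and $W(u)W(\lambda)W(v)=e^{\pi i[p,z+\lambda]}W(z)$. Thus $AW(\lambda)A=W(F)$, where
\begin{align*}
F(z)&=\big(s+\tfrac12\big)^{2d}e^{-\pi s|z-\lambda|^2/2}\int e^{-2\pi s|p|^2}e^{\pi i[p,z+\lambda]}\,dp\\
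&=\big(R^2+\tfrac12\big)^d\exp\Big(-\frac{\pi s}2|z-\lambda|^2-\frac{\pi}{8s}|z+\lambda|^2\Big).
\end{align*}
The exponent equals $-\pi R^2|z-\theta\lambda|^2-\pi|\lambda|^2/(4R^2)$.
\end{proof}

\subsection{Reduction to matrices}
Let $\Pi$ be the projection onto $\HR=\operatorname{span}\{h_\alpha:|\alpha|\le R^5\}$. This space has dimension $N\le R^{6d}$. We regard
\[
E_x=\Pi E(x)\Pi
\]
as an operator on $\HR$. Note that $\|E_x\|_2\le1$ and $\|E_x-E_y\|_2\le CR|x-y|$.

Since $q\le e^{-1/(3R^2)}$, we have $\|A(1-\Pi)\|\le e^{-R^3/3}$. Moreover, $\|A\|_2\le CR^d$ and $\kappa\ge1$. Lemma~\ref{lem:identity} with $\lambda=x/\theta$ therefore gives
\begin{equation}\label{eq:trunc}
\|E_x-E(x)\|_2\le CR^de^{9\pi R^2/4}e^{-R^3/3}\le e^{-R},\qquad|x|\le2R^2 .
\end{equation}

\subsection{Square function estimates}
We say that a family $(y_i)$ in $\R^{2d}$ has \emph{load at most $L$} if every cube $z+[0,R)^{2d}$ contains at most $LR^{2d}$ of its members, counted with multiplicity.

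\begin{lemma}\label{lem:square}
Suppose that $(y_i)$ has load at most $L$. Then the following hold:
\begin{enumerate}[(i)]
\item $\sum_iW(ty_i)BW(ty_i)^*\le CL$ for $t\in\{-\frac12,\frac12,1\}$.
\item $\sum_iE_{y_i}E_{y_i}^*\le CL$ and $\sum_iE_{y_i}^*E_{y_i}\le CL$.
\item $\|E_{y_i}\|\le CR^{-d}$, and $\|\sum_ic_iE_{y_i}\|\le CLR^d\|c\|_\infty$ for finitely supported $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p(u)=\varsigma^{-d}e^{-\pi|u|^2/\varsigma}$ with $\varsigma=R^2-\frac12$. By \eqref{eq:weyl} and \eqref{eq:mehler},
\[
B=\int p(u)W(u)\Pi_0W(u)^*\,du .
\]
The sum in (i) has the same form, with $p(u)$ replaced by $\sum_ip(u-ty_i)$. Summing cube by cube shows that this function is at most $CL$. The claim follows because $\int W(u)\Pi_0W(u)^*\,du=I$.

(ii) As $B^2\le R^{-2d}B$, formula \eqref{eq:defE} yields $E(y)E(y)^*\le2^dW(y/2)BW(y/2)^*$. The same inequality holds for $E(y)^*E(y)$, with $-y$ on the right. Now apply (i) and compress by $\Pi$.

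(iii) The first bound follows from \eqref{eq:defE}. For the second, note that
\[
|\langle E(y)\xi,\zeta\rangle|\le(2R^2)^{d/2}\|B^{1/2}W(y/2)\xi\|\,\|B^{1/2}W(-y/2)\zeta\|,
\]
and use the Cauchy--Schwarz inequality and (i).
\end{proof}

\section{Entropy of sparse operators of small rank}\label{sec:entropy}

Let $D\in(0,1]$. Its value is fixed in Proposition~\ref{prop:code}, and the constants $c,C$ do not depend on it.

\subsection{Admissible operators}

\begin{definition}
An \emph{admissible operator} is a sum $T=\sum_{x\in X}b_xE_x$ such that
\begin{enumerate}[(i)]
\item $X$ lies in the ball $|x|\le R^2$ and has load at most $D$;
\item the points of $X$ are at distance at least $\frac12R^{-1/2}$ from each other;
\item $\|b\|_\infty=1$.
\end{enumerate}
The set of admissible operators is denoted by $\T$. For each $T\in\T$ we fix one representation of this form.
\end{definition}

Note that $|X|\le CR^{4d}$, so that $\T$ has diameter at most $M$.

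The following consequence of \eqref{eq:gram} will be used repeatedly. Let $F_1,\dots,F_n$, with $n\le M$, be linear combinations of operators $E(x)$, each with coefficients of $\ell^1$-norm at most $M$. Suppose that centers $x$ belonging to different $F_i$ are at distance at least $\frac1{10}R^{-1/2}$. Then
\begin{equation}\label{eq:orth}
\Big\|\sum_iF_i\Big\|_2^2-\sum_i\|F_i\|_2^2\quad\text{is negligible.}
\end{equation}

\begin{lemma}\label{lem:rank}
Every $T\in\T$ satisfies $n_T(1/M)\ge c/D$.
\end{lemma}

\begin{proof}
By \eqref{eq:trunc} and \eqref{eq:orth}, $\|T\|_2^2\ge\frac34\|b\|_2^2$. By Lemma~\ref{lem:square}(ii), $\|T\|^2\le CD\|b\|_2^2$. Hence
\[
\tfrac34\|b\|_2^2\le CD\|b\|_2^2\,n_T(1/M)+NM^{-2}.
\]
Since $\|b\|_2\ge1$, the claim follows.
\end{proof}

The next lemma describes the admissible operators near a given one. Their difference consists of a part in a fixed linear space and a part carried by points whose amplitudes are comparable, up to a factor $M$, with the size of the difference.

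\begin{lemma}\label{lem:difference}
Let $T_0\in\T$. There is a family $Y^+$ in the ball $|y|\le2R^2$, of load at most $CD$ and depending only on $T_0$, with the following property. Suppose that $\rho\ge e^{-\sqrt R}$ and that $T=\sum_{x\in X}b_xE_x\in\T$ satisfies $\|T-T_0\|_2\le\rho$. Then
\[
T-T_0=S+U+Z,\qquad S=\sum_{y\in Y^+}c_yE_y,\qquad U=\sum_{x\in X'}b_xE_x,
\]
where $X'\subseteq X$ and
\[
\|c\|_2^2+\sum_{x\in X'}|b_x|^2\le C_1^2\rho^2,\qquad |b_x|\ge\rho/M\ \text{ for }x\in X',\qquad\|Z\|_2\le\rho/100 .
\]
\end{lemma}

\begin{proof}
Write $T_0=\sum_{y\in Y}b'_yE_y$. Let $\eta\in(0,1)$ be a constant, chosen below. Let $Y^+$ consist of the points $y$ and $y+\eta e_j/R$ for $y\in Y$ and $1\le j\le2d$, where $(e_j)$ is the standard basis of $\R^{2d}$.

Pair $x\in X$ with $y\in Y$ if $|x-y|<\frac14R^{-1/2}$. Each point has at most one partner. To a pair we associate the operator $F=b_xE(x)-b'_yE(y)$ and the number $t=R|x-y|$. An unpaired point is treated as a pair in which the missing amplitude is $0$ and $t=\infty$. By \eqref{eq:trunc} and \eqref{eq:orth}, the sum over all pairs satisfies $\sum\|F\|_2^2\le2\rho^2$. By \eqref{eq:gram},
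\begin{equation}\label{eq:pair}
\|F\|_2^2=e^{-\pi t^2/2}|b_x-b'_y|^2+\big(1-e^{-\pi t^2/2}\big)\big(|b_x|^2+|b'_y|^2\big).
\end{equation}

If $t\ge\eta$, then \eqref{eq:pair} gives $|b_x|^2+|b'_y|^2\le C\eta^{-2}\|F\|_2^2$. In this case we put $x$ in $X'$ and the term $-b'_yE_y$ in $S$.

If $t<\eta$, then \eqref{eq:pair} gives $|b_x-b'_y|+t|b_x|\le C_0\|F\|_2$, with $C_0$ independent of $\eta$. Put $t_j=R(x-y)\cdot e_j$. Taylor's formula shows, after increasing $C_0$, that
\[
F=(b_x-b'_y)E(y)+b_x\sum_{j=1}^{2d}\frac{t_j}{\eta}\big(E(y+\eta e_j/R)-E(y)\big)+F',\qquad\|F'\|_2\le C_0\eta t|b_x| .
\]
We put the compressions of all terms except $F'$ in $S$. Their coefficients have $\ell^2$-norm at most $C\eta^{-1}\|F\|_2$. Each $F'$ is a combination, with bounded coefficients, of operators $E(\cdot)$ centered within $1/R$ of $y$. Thus \eqref{eq:orth} applies and gives $\|\sum F'\|_2\le2C_0^2\eta\rho$. Choose $\eta$ so that this is at most $\rho/200$, and put the compression of $\sum F'$ in $Z$.

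Finally, move the terms with $x\in X'$ and $|b_x|<\rho/M$ from $U$ to $Z$. Their sum has Hilbert--Schmidt norm at most $|X|\rho/M\le\rho/200$.
\end{proof}

\subsection{Random sparsification}
For $m\in\N_0$, let $\mathcal E_m$ be the set of all sums of at most $2m$ terms $cE_y$, where
\[
c\in M^{-4}(\Z+i\Z),\quad|c|\le2M,\qquad y\in M^{-4}\Z^{2d},\quad|y|\le3R^2 .
\]
Then $\mathcal E_0=\{0\}$ and $|\mathcal E_m|\le M^{Cm}$. For projections $P,Q$ on $\HR$, define the Hilbertian seminorm
\begin{equation}\label{eq:seminorm}
|F|_{P,Q}=\big(\|PF\|_2^2+\|FQ\|_2^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:maurey}
Let $(y_i)$ be a family in the ball $|y|\le2R^2$ with load at most $C$. Let $F=\sum_ic_iE_{y_i}$ with $\|c\|_2\le1$, and let $1\le m\le M^{1/2}$.
\begin{enumerate}[(i)]
\item If $\ell=\sum_i|E_{y_i}|_{P,Q}^2$, then some $F'\in\mathcal E_m$ satisfies $|F-F'|_{P,Q}\le2\sqrt{\ell/m}+M^{-1/2}$.
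\item Some $F''\in\mathcal E_m$ satisfies $\|F-F''\|\le C\sqrt{(\log M)/m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau\ge1/M$ and discard the terms with $|c_i|\le\tau$. For the remaining terms, let $p_i=\min\{1,m|c_i|^2\}$, and let $\xi_i$ be independent Bernoulli variables of mean $p_i$. Consider the random sum
\[
\sum_i\xi_i\,\frac{c_i}{p_i}\,E_{y_i}.
\]
With probability at least $\frac12$ it has at most $2m$ nonzero terms. Its coefficients are bounded by $M$. Rounding coefficients and centers then produces an element of $\mathcal E_m$, with a Hilbert--Schmidt error of at most $M^{-2}$. The deviation of the random sum from its mean is $\sum_iZ_i$, where $Z_i=(\xi_i/p_i-1)c_iE_{y_i}$. Note that $\mathbb E|(\xi_i/p_i-1)c_i|^2\le1/m$.

(i) Take $\tau=1/M$. The discarded part has Hilbert--Schmidt norm at most $CR^{4d}/M$. By independence, $\mathbb E|\sum Z_i|_{P,Q}^2\le\ell/m$. Hence $|\sum Z_i|_{P,Q}\le2\sqrt{\ell/m}$ with probability at least $\frac34$.

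(ii) Take $\tau=R^{-d}\sqrt{(\log M)/m}$. By Lemma~\ref{lem:square}(iii), the discarded part has operator norm at most $C\sqrt{(\log M)/m}$. Moreover, $Z_i=0$ if $p_i=1$, and otherwise
\[
\|Z_i\|\le\frac{CR^{-d}}{m\tau}=\frac{C}{\sqrt{m\log M}} .
\]
By Lemma~\ref{lem:square}(ii), we may take $V=C/m$ in Lemma~\ref{lem:bernstein}. Hence $\|\sum Z_i\|\le C\sqrt{(\log M)/m}$ with probability at least $\frac34$.

In both cases the two favorable events intersect, which proves the lemma.
\end{proof}

\subsection{Halving the diameter}
Let $\Cc\subseteq\T$ be a nonempty set of diameter at most $\rho$, where $\rho\ge e^{-\sqrt R}$. Fix $T_0\in\Cc$. Let $r$ be the number of singular values of $T_0$ that are at least $M\rho$. Let $P$ and $Q$ be the projections onto the spans of the corresponding left and right singular vectors.

For each $T\in\Cc$, fix a decomposition $T-T_0=S+U+Z$, with its set $X'$, as in Lemma~\ref{lem:difference}. Put
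\[
k(T)=\big|\{i:\rho/M<\sigma_i(T)\le2M\rho\}\big|,\qquad\ell(T)=\sum_{x\in X'}|E_x|_{P,Q}^2 .
\]
These numbers measure the singular values and the points of $T$ that become visible at precision $\rho$.

\begin{proposition}\label{prop:step}
The set $\Cc$ has a finite partition into sets of diameter at most $\rho/2$, with positive weights of sum at most $1$, such that for every $T\in\Cc$ the weight $w$ of the set containing $T$ satisfies
\[
-\log_2w\le2+CDr+C\big(k(T)+\ell(T)\big)\log^2M .
\]
\end{proposition}

\begin{proof}
Put $\eps=\rho/100$ and $|\cdot|=|\cdot|_{P,Q}$.

\emph{Step 1: the corner $(1-P)T(1-Q)$.} We claim that, for $T\in\Cc$, this operator is within Hilbert--Schmidt distance $\eps$ of an operator of rank at most $k=k(T)$.

Singular values are $1$-Lipschitz, so $\sigma_i(T)\le2M\rho$ for $i>r$. Hence $n_T(\rho/M)\le r+k$. Choose $T^\flat$ of rank at most $r+k$ with $\|T-T^\flat\|\le\rho/M$; then $\|T^\flat-T_0\|\le2\rho$. Write $T^\flat$ in block form with respect to $P$ and $Q$. The operator $T_0$ is block diagonal, so the block $T_{11}=PT^\flat Q$ is invertible with $\|T_{11}^{-1}\|\le((M-2)\rho)^{-1}$, and $\|T_{12}\|,\|T_{21}\|\le2\rho$.

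The Schur complement $T_{22}-T_{21}T_{11}^{-1}T_{12}$ has rank at most $k$. It differs from $(1-P)T(1-Q)$ by at most $6\rho/M$ in operator norm. Since $6\sqrt N\rho/M\le\eps$, the claim follows.

\emph{Step 2: labels.} We attach to $T\in\Cc$ the following data.
\begin{enumerate}[(a)]
\item The integers $k=k(T)$ and $m=\lfloor C_2\ell(T)\rfloor$, where $C_2$ is a large constant.

\item A ball of $|\cdot|$-radius $\eps$ that contains $S$, taken from a fixed list of $n_0\le\exp(CDr)$ balls. Such a list exists by Lemma~\ref{lem:sudakov}, because $\|c\|_2\le C_1\rho$ and Lemma~\ref{lem:square}(ii) gives
\begin{equation}\label{eq:leverage}
\sum_{y\in Y^+}|E_y|^2=\tr\Big(P\sum_yE_yE_y^*\Big)+\tr\Big(Q\sum_yE_y^*E_y\Big)\le CDr .
\end{equation}

\item An element $U'\in C_1\rho\,\mathcal E_m$ with $|U-U'|\le\eps$. If $m=0$, then $|U|\le C_1\rho\sqrt{\ell(T)}\le\eps$ for large $C_2$, and $U'=0$ will do. If $m\ge1$, then $\ell(T)/m\le2/C_2$, and Lemma~\ref{lem:maurey}(i) applies.

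\item An element $V\in C_1\rho\,\mathcal E_{m'}$ with $\sqrt k\,\|S+U-V\|\le\eps$, where $m'=\lceil C_3k\log M\rceil$. If $k=0$, take $V=0$. Otherwise $V$ exists by Lemma~\ref{lem:maurey}(ii), provided $C_3$ is large.
\end{enumerate}
Both $m$ and $m'$ are bounded by a fixed power of $R$, so they are at most $M^{1/2}$. Partition $\Cc$ according to these labels, and give a label the weight
\[
2^{-k-1}\,2^{-m-1}\big(n_0\,|\mathcal E_m|\,|\mathcal E_{m'}|\big)^{-1}.
\]
The weights have sum at most $1$ and satisfy the asserted inequality.

\emph{Step 3: diameters.} Let $\Delta$ be the difference of two operators with the same label. Let $\Delta_1$ be the difference of the corresponding operators $S+U$. By (b), (c) and (d),
\[
\|\Delta-\Delta_1\|_2\le2\eps,\qquad|\Delta|\le4\eps+2\sqrt2\,\eps\le7\eps,\qquad\sqrt k\,\|\Delta_1\|\le2\eps .
\]
By Step 1, there is an operator $L$ of rank at most $2k$ with $\|(1-P)\Delta(1-Q)-L\|_2\le2\eps$. Then $L$ is within Hilbert--Schmidt distance $4\eps$ of $(1-P)\Delta_1(1-Q)$. Multiplying by the range projection of $L$ gives
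\[
\|L\|_2\le\sqrt{2k}\,\|\Delta_1\|+4\eps\le7\eps .
\]
Therefore $\|\Delta\|_2\le|\Delta|+\|(1-P)\Delta(1-Q)\|_2\le16\eps<\rho/2$.
\end{proof}

\subsection{Iteration}
Set
\[
\rho_j=2^{-j}M,\qquad H=\lceil\log^4M\rceil,\qquad J_*=H\lceil3\log_2M+3\rceil .
\]
Then $J_*\le C(\log R)^{10}$, and hence
\begin{equation}\label{eq:beta}
\rho_{J_*}\ge\beta:=\exp\big(-(\log R)^{11}\big)\ge e^{-\sqrt R}.
\end{equation}

Start from the trivial partition $\mathcal P_0=\{\T\}$, with weight $1$. Apply Proposition~\ref{prop:step} to each cell in turn, multiplying weights. This yields finite partitions $\mathcal P_j$ of $\T$, for $0\le j\le J_*$. Their cells have diameter at most $\rho_j$, and their weights $w(\Cc)$ satisfy $\sum_{\Cc\in\mathcal P_j}w(\Cc)\le1$.

These weights will be compared with
\[
\Phi_J(T)=\sum_{j=0}^{J-1}n_T(M\rho_j/2),
\]
which controls the small ball probability of $T$ at precision $\rho_J$.

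\begin{proposition}\label{prop:code}
There is $D=D(d)>0$ such that the following holds for large $R$. For every $T\in\T$ there is $J=J(T)\le J_*$ such that $\Phi_J(T)\ge H$ and the cell $\Cc\in\mathcal P_J$ containing $T$ has weight $w(\Cc)\ge2^{-\Phi_J(T)}$.
\end{proposition}

\begin{proof}
Fix $T=\sum_{x\in X}b_xE_x$, and let $J\le J_*$ be arbitrary for the moment. For $j<J$, let $T_j$, $r_j$, $P_j$, $Q_j$, $X_j'$, $k_j$ and $\ell_j$ be the objects $T_0$, $r$, $P$, $Q$, $X'$, $k(T)$ and $\ell(T)$ associated with $T$ and its cell in $\mathcal P_j$. We estimate three sums.

First, $\|T-T_j\|\le\rho_j$ implies $r_j\le n_T(M\rho_j/2)$. Hence
\[
\sum_{j<J}r_j\le\Phi_J(T).
\]

Second, a singular value of $T$ is counted by $k_j$ for at most $C\log M$ values of $j$, and only if it exceeds $\rho_J/M$. Hence
\[
\sum_{j<J}k_j\le C\,n_T(\rho_J/M)\log M .
\]

Third, let $\widehat P$ and $\widehat Q$ be the left and right singular projections of $T$ for the singular values exceeding $\rho_J$. Then $\|(1-\widehat P)T_j\|\le\rho_J+\rho_j\le2\rho_j$. Moreover, $P_j=T_jG$ for an operator $G$ with $\|G\|\le(M\rho_j)^{-1}$. It follows that $\|(1-\widehat P)P_j\|\le2/M$, and so
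\[
\|P_jE_x\|_2\le\|\widehat PE_x\|_2+2/M .
\]
In the same way, $\|E_xQ_j\|_2\le\|E_x\widehat Q\|_2+2/M$. If $x\in X'_j$, then $\rho_j/M\le|b_x|\le C_1\rho_j$. Thus each $x\in X$ lies in $X_j'$ for at most $C\log M$ values of $j$. Using Lemma~\ref{lem:square}(ii) as in \eqref{eq:leverage}, we obtain
\[
\sum_{j<J}\ell_j\le C\log M\sum_{x\in X}\big(|E_x|^2_{\widehat P,\widehat Q}+M^{-2}\big)\le C\big(n_T(\rho_J)+1\big)\log M .
\]

Together with Proposition~\ref{prop:step}, these bounds give
\begin{equation}\label{eq:cost}
-\log_2w(\Cc)\le2J+CD\,\Phi_J(T)+C\big(n_T(\rho_J/M)+1\big)\log^3M .
\end{equation}

It remains to choose $J$. Put $\nu_a=n_T(\rho_{aH})$ for $a\in\N$. This sequence is nondecreasing and bounded by $M$. Since $\rho_H\le1/M$, Lemma~\ref{lem:rank} gives $\nu_1\ge c/D$; in particular $\nu_1\ge1$. Hence there is $a\le3\log_2M+1$ with $\nu_{a+3}\le2\nu_a$. Let $J=(a+2)H\le J_*$ and $\Phi=\Phi_J(T)$.

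Since $2^H\ge M$, we have $n_T(\rho_J/M)\le\nu_{a+3}\le2\nu_a$. The terms of $\Phi$ with $j\ge(a+1)H$ are at least $\nu_a$, and those with $j\ge2H$ are at least $\nu_1$. Therefore
\[
\Phi\ge H\nu_a\ge H,\qquad\Phi\ge(J-2H)\nu_1\ge J\nu_1/3 .
\]
Substituting in \eqref{eq:cost} yields
\[
-\log_2w(\Cc)\le\Big(\frac6{\nu_1}+CD+\frac{C\log^3M}{H}\Big)\Phi\le\Big(CD+\frac{C}{\log M}\Big)\Phi .
\]
Fix $D$ so small that $CD\le\frac12$. For large $R$, the right-hand side is then at most $\Phi$.
\end{proof}

\section{Existence of smooth Riesz sequences}\label{sec:existence}

Fix $D$ as in Proposition~\ref{prop:code} and set
\[
c_d=4^{-d}D .
\]
Recall that $\KR$ consists of the sets that have load at most $c_d$ and whose points are at distance at least $R^{-1/2}$ from each other.

\subsection{A uniform small ball estimate}
Let $\gamma=\sum_{|\alpha|\le R^5}\gamma_\alpha h_\alpha$ be a standard complex Gaussian vector in $\HR$, and let $\beta$ be as in \eqref{eq:beta}.

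\begin{proposition}\label{prop:smallball}
Let $v_0\in\HR$ with $\|v_0\|\le M/8$. With probability at least $1-1/R$,
\[
\|\gamma\|\le R^{4d}\qquad\text{and}\qquad\|T(v_0+\gamma)\|\ge\beta\ \text{ for all }T\in\T .
\]
\end{proposition}

\begin{proof}
Put $v=v_0+\gamma$. Since $\mathbb E\|\gamma\|^2=N\le R^{6d}$, the first inequality fails with probability at most $R^{-2d}$. When it holds, $\|v\|\le M/4$.

Consider the pairs $(J,\Cc)$ such that $\Cc\in\mathcal P_J$ contains an operator $T$ with $J(T)=J$. For each such pair, choose one of these operators and call it $T_{J,\Cc}$. Suppose that $\|v\|\le M/4$ and that $\|Tv\|<\beta$ for some $T\in\T$. For $J=J(T)$ and the cell $\Cc\in\mathcal P_J$ containing $T$, it follows that
\begin{equation}\label{eq:bad}
\|T_{J,\Cc}\,v\|\le\beta+\rho_J\|v\|\le M\rho_J/2 .
\end{equation}

We estimate the probability of \eqref{eq:bad} for a fixed pair. Let $\sigma_i$ be the singular values of $T_{J,\Cc}$, and let $\Phi=\Phi_J(T_{J,\Cc})$. Let $m_i$ be the number of $j<J$ with $\sigma_i>M\rho_j/2$. Then $\sum_im_i=\Phi$, and $\sigma_i>2^{m_i}M\rho_J/2$ whenever $m_i\ge1$.

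For these $i$, the inequality \eqref{eq:bad} forces the coordinate of $v$ along the $i$-th right singular vector to have modulus at most $2^{-m_i}$. These coordinates are independent, and each has a density on $\C$ bounded by $1/\pi$. By Proposition~\ref{prop:code}, the probability of \eqref{eq:bad} is therefore at most
\[
4^{-\Phi}\le2^{-H}w(\Cc).
\]
The sum over all pairs is at most $J_*2^{-H}$. Finally, $R^{-2d}+J_*2^{-H}\le1/R$.
\end{proof}

\subsection{From local to global estimates}

\begin{proposition}\label{prop:global}
Let $v\in\HR$ satisfy $\|v\|\le M$ and $\|Tv\|\ge\beta$ for all $T\in\T$. Then
\[
\Big\|\sum_{\lambda\in\Lambda}a_\lambda W(\lambda)Av\Big\|\ge c\beta\|a\|_2,\qquad\Lambda\in\KR,\quad a\in\ell^2(\Lambda).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:bessel}, we may assume that $a$ is finitely supported. Put $f=\sum_\lambda a_\lambda W(\lambda)Av$ and fix $\mu\in\Lambda$. Since $v=\Pi v$, Lemma~\ref{lem:identity} gives
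\[
\Pi AW(\mu)^*f=\kappa\sum_{\lambda\in\Lambda}\zeta_\lambda a_\lambda\,e^{-\pi|\lambda-\mu|^2/(4R^2)}E_{\theta(\lambda-\mu)}v,\qquad|\zeta_\lambda|=1 .
\]
The points $\theta(\lambda-\mu)$ with $|\lambda-\mu|\le R^2$ have load at most $4^dc_d=D$, and they are at distance at least $\frac12R^{-1/2}$ from each other. Hence the corresponding terms of the sum add up to $tTv$, for some $T\in\T$ and $t\ge|a_\mu|$. It follows that
\[
\beta|a_\mu|\le\kappa^{-1}\|AW(\mu)^*f\|+M\sum_{|\lambda-\mu|>R^2}e^{-\pi|\lambda-\mu|^2/(4R^2)}|a_\lambda| .
\]

We take the $\ell^2$-norm in $\mu\in\Lambda$. By the load bound, the kernel in the last sum has negligible row and column sums. By Schur's test, the last term contributes at most $\frac12\beta\|a\|_2$. Since $A^2=(R^2+\frac12)^dB$, Lemma~\ref{lem:square}(i) gives
\[
\kappa^{-2}\sum_{\mu\in\Lambda}\|AW(\mu)^*f\|^2\le C\kappa^{-2}\big(R^2+\tfrac12\big)^d\|f\|^2\le C\|f\|^2 .
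\]
Thus $\frac12\beta\|a\|_2\le C\|f\|$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Note that $g_R=A\gamma$. Apply Proposition~\ref{prop:smallball} with $v_0=0$. On the resulting event, Proposition~\ref{prop:global} gives the lower bound $C_-=(c\beta)^2$. Moreover,
\[
\|(1+\Num)^{k_0}g_R\|\le(1+R^5)^{k_0}R^{4d},
\]
so \eqref{eq:bessel} gives the upper bound $C_+=R^C$. For large $R$, the quotient is at most $\exp((\log R)^{12})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal U_R$ be the set of $g\in\Sch$ for which the lower inequality in \eqref{eq:riesz} holds, with a common constant $C_->0$, for all $\Lambda\in\KR$. By \eqref{eq:bessel}, the set $\mathcal U_R$ is open.

We claim that $\bigcup_{R\ge n}\mathcal U_R$ is dense for every $n\in\N$. Let $g_0$ be a finite linear combination of Hermite functions. For large $R$, we have $g_0\in\HR$ and $\|A^{-1}g_0\|\le2\|g_0\|$. Hence $v_0=M^{1/2}A^{-1}g_0$ has norm at most $M/8$. By Propositions~\ref{prop:smallball} and~\ref{prop:global}, there is $\gamma\in\HR$ with $\|\gamma\|\le R^{4d}$ such that
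\[
g_0+M^{-1/2}A\gamma=M^{-1/2}A(v_0+\gamma)\in\mathcal U_R .
\]
For every $k\in\N_0$,
\[
\|(1+\Num)^kM^{-1/2}A\gamma\|\le M^{-1/2}(1+R^5)^kR^{4d}\longrightarrow0\qquad\text{as }R\to\infty .
\]
Finite combinations of Hermite functions are dense in $\Sch$, so the claim follows.

By Baire's theorem, $\mathcal G=\bigcap_{n\in\N}\bigcup_{R\ge n}\mathcal U_R$ is a dense $G_\delta$ set. If $\Lambda$ is uniformly discrete and $D^+(\Lambda)<c_d$, then $\Lambda\in\KR$ for all large $R$. Every $g\in\mathcal G$ lies in $\mathcal U_R$ for some such $R$. This gives the lower inequality in \eqref{eq:riesz}, and the upper inequality is \eqref{eq:bessel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frames}]
The adjoint lattice $\Gamma^\circ=\{z:[z,\Gamma]\subseteq\Z\}$ has density $D^+(\Gamma^\circ)=\vol(\R^{2d}/\Gamma)<c_d$. The duality principle states that, for $g\in\Sch$, the system $W(\Gamma)g$ is a frame if and only if $W(\Gamma^\circ)g$ is a Riesz sequence; see \cite{Gro2}. Now apply Theorem~\ref{thm:main}.
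\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem~\ref{thm:main} is not explained by the standard windows. The second limits the size of the constant.

\begin{example}[Sets of density zero]\label{ex:tensor}
Let $d\ge2$ and
\[
\Lambda=\big\{(x_1,0,\dots,0;\ \omega_1,0,\dots,0):x_1,\omega_1\in\tfrac12\Z\big\}.
\]
Then $\Lambda$ is uniformly discrete and $D^+(\Lambda)=0$. Suppose that $g=g_1\otimes g_2$, with $g_1\in L^2(\R)$ and $0\ne g_2\in L^2(\R^{d-1})$. Up to a constant factor, $W(\Lambda)g$ has the same Gram matrix as the Gabor system of $g_1$ over $(\frac12\Z)^2$. This lattice has density $4$, so by Theorem~\ref{thm:classical}(i) the system is not a Riesz sequence. In particular, neither the Gaussian nor any Hermite function $h_\alpha$ generates a Riesz sequence over $\Lambda$.

In contrast, every $g\in\mathcal G$ generates a Riesz sequence over every uniformly discrete subset of every proper affine subspace of $\R^{2d}$, since all these sets have density zero.
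\end{example}

\begin{example}[An upper bound for $c_d$]\label{ex:upper}
Let $d\ge2$. By \cite[Theorem~1.2]{dLT}, no Schwartz function generates a frame over the lattice
\[
\Gamma=\Z^d\times\big(\Z^{d-1}\times\tfrac1d\Z\big).
\]
By the duality principle, no Schwartz function generates a Riesz sequence over $\Gamma^\circ=(\Z^{d-1}\times d\Z)\times\Z^d$, which has density $1/d$. Hence any constant as in Theorem~\ref{thm:main} satisfies $c_d\le1/d$. A sufficient density condition for smooth Riesz sequences thus exists in every dimension, but for $d\ge2$ it cannot reach the critical density of Theorem~\ref{thm:classical}.
\end{example}

\end{document}
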